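\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The generalized Rogers--Ramanujan continued fraction]
{Convergence of the generalized Rogers--Ramanujan continued fraction
on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the continued fraction $1+zq/(1+zq^2/(1+\cdots))$ can converge
when $|z|=|q|=1$ and $q$ is not a root of unity. For every $z\ne1$ on the unit
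circle it converges in the general sense for uncountably many $q$ in each arc.
For a dense set of $q$ of Hausdorff dimension at least $1/2$ it converges in
the ordinary sense for almost every $z$ on the circle. The proofs rest on an
integral, related to Schlosser's bilateral Rogers--Ramanujan series, which gives
an exact transformation formula for the approximants.
\end{abstract}

\maketitle

\section{Introduction}

For complex $a,q$ and an integer $k\ge0$ we use the $q$-shifted factorials
\[
(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j),\qquad (a;q)_{-k}=\frac1{(aq^{-k};q)_k}.
\]
We write $e(t)=e^{2\pi it}$ and denote the unit circle by $\T$.

The generalized Rogers--Ramanujan continued fraction
\begin{equation}\label{cf}
H(z,q)=1+\cfrac{zq}{1+\cfrac{zq^2}{1+\cfrac{zq^3}{1+\cdots}}}
\end{equation}
has approximants $P_N/Q_N$. Here $P_N$ and $Q_N$ solve
$x_N=x_{N-1}+zq^Nx_{N-2}$, with $P_{-1}=P_0=Q_0=1$ and $Q_{-1}=0$. Put
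$S_N(w)=(P_N+wP_{N-1})/(Q_N+wQ_{N-1})$. Following Jacobsen~\cite{Ja}, the
fraction \emph{converges generally} if $S_N(u_N)$ and $S_N(w_N)$ have a common
limit for two sequences $u_N,w_N$ whose chordal distance stays away from $0$.
Ordinary convergence implies general convergence.

For $|q|<1$ the value of \eqref{cf} is the quotient of the series
\begin{equation}\label{uni}
\sum_{k\ge0}\frac{q^{k^2}z^k}{(q;q)_k}
\end{equation}
taken at $z$ and at $zq$. For $z=1$ these are the two sums in the
Rogers--Ramanujan identities.

The case $|q|=1$ goes back to Schur~\cite{Sc}, who proved that $H(1,q)$
converges at a primitive $m$th root of unity if and only if $5\nmid m$.
Ramanujan stated a value of $H(z,q)$ at roots of unity $q$, and convergence
there was studied by Huang~\cite{Hu} and by Ciolan and Neiss~\cite{CN}.
Now let $q\in\T$ not be a root of unity. Lubinsky~\cite{Lu} analysed \eqref{cf}
for $|z|<1$ and used it to disprove the Baker--Gammel--Wills conjecture.
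Buslaev~\cite{Bu} proved that it converges for $|z|<1$, apart from the circles
about $0$ that pass through poles of the limit function.

Much less is known on the boundary $|z|=1$. Schur's theorem raised the question
whether there is convergence at any $q\in\T$ that is not a root of unity. For
$z=1$, Bowman and Mc~Laughlin~\cite{BM} found uncountably many such $q$ of
divergence, even in the general sense, and their set of ordinary divergence was
enlarged in~\cite{CN}. Divergence results for other $q$-continued fractions
are in~\cite{BM2}. The same question can be asked for each $z\in\T$:
\begin{quote}
Is there a $q\in\T$, not a root of unity, at which $H(z,q)$ converges?
\end{quote}
To our knowledge, no such pair $(z,q)$ was known, for either notion of
convergence. The arguments for $|z|<1$ use that
$|P_NQ_{N-1}-P_{N-1}Q_N|=|z|^N$ is exponentially small, which fails on the
boundary.

In this paper we answer the question affirmatively, for every $z\ne1$ in the
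general sense and for almost every $z$ in the ordinary sense. The value $z=1$
is not treated.

The method uses an integral related to Schlosser's bilateral extension~\cite{Sch} of \eqref{uni},
\begin{equation}\label{bil}
\sum_{k=-\infty}^\infty\frac{q^{k^2}y^{2k}z^k}{(yq;q)_k}.
\end{equation}
The free parameter $y$ displaces the lattice of summation. Schlosser evaluates
\eqref{bil} for $z=1$ and $z=q$ by theta functions, and he records a referee's
verification of this by a periodicity argument. For $|q|=1$ the series is of no
direct use, but one can still \emph{integrate} over the displacement. The
resulting entire function satisfies the recurrence of \eqref{cf} with respect
to two different periods, and a periodicity argument gives its determinant in
closed form. This yields an exact relation between the approximants for
$q=e(\alpha)$ and those for $q=e(1/\alpha)$.

Two ingredients come from elsewhere. Integrals of this shape are known
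as state integrals; see Garoufalidis and Kashaev~\cite{GK}. Passing from
$\alpha$ to $1/\alpha$ by means of an entire solution is the monodromization
method of Buslaev and Fedotov~\cite{BF}, and an exact formula of this kind for
the Maryland model is due to Fedotov and Sandomirskiy~\cite{FS}.

Section~\ref{sec:main} states the results. Section~\ref{sec:int} develops the
bilateral integral, and the proofs of the theorems follow in
Section~\ref{sec:der}. Section~\ref{sec:conc} contains concluding remarks.

\section{Main results and corollaries}\label{sec:main}

Throughout, $q=e(\alpha)$, where $\alpha=[0;a_1,a_2,\dots]$ is irrational with
convergents $p_k/r_k$ (so $p_0=0$, $r_0=1$). We put
\[
\alpha_k=[0;a_{k+1},a_{k+2},\dots],\qquad
\beta_k=\alpha_0\cdots\alpha_{k-1},
\]
so that $r_k\alpha-p_k=(-1)^k\beta_{k+1}$.

Our first result is a criterion for general convergence.

\begin{Theorem}\label{thm:gen}
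Suppose that
\begin{equation}\label{grow1}
a_1+\dots+a_{k-1}=o(a_k),\qquad \log a_{k+1}=o(a_k).
\end{equation}
Let $z\in\T$ satisfy one of the following conditions:
\begin{enumerate}
\item[(i)] $\liminf_{k\to\infty}(-1)^{k+1}\Im z^{r_k}>0$;
\item[(ii)] $z=-1$, and $r_k$ is odd for all large $k$.
\end{enumerate}
Then $H(z,q)$ converges generally.
\end{Theorem}

For example, the continued fraction
\[
1-\cfrac{q}{1-\cfrac{q^2}{1-\cfrac{q^3}{1-\cdots}}}
\]
converges generally at $q=e([0;1!,2!,3!,\dots])$.

\begin{Corollary}\label{cor:gen}
Let $z\in\T$, $z\ne1$. Every arc of $\T$ contains uncountably many $q$, not
roots of unity, at which $H(z,q)$ converges generally.
\end{Corollary}

To deduce this, fix finitely many partial quotients so that $q$ lies in the
arc. For $z=-1$, add at most two more to make $r_{n-1}$ and $r_n$ odd. Then
take $a_k\in\{k!,k!+2\}$ for $k>n$, where we may assume $n\ge1$.

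Now let $z=e(t)$ with $2t\notin\Z$. Of two consecutive indices, at least one
has $2r_kt\notin\Z$. For such a $k$, the numbers $r_{k-1}t+ar_kt$ with $a\ge1$
meet every closed arc of length $1/3$ in $\R/\Z$. Suppose moreover that
$r_kt\in\pm[\frac1{12},\frac5{12}]$ modulo $1$. Then $r_kt$ or $2r_kt$ has
distance between $\frac1{12}$ and $\frac13$ from $\Z$, so any $25$ consecutive
values of $a$ suffice. We can therefore arrange that
$(-1)^{k+1}r_kt\in[\frac1{12},\frac5{12}]$ modulo $1$ for all large $k$, with at
least two choices of $a_k\in[k!,k!+50]$ at each step. Then \eqref{grow1} and
(i) hold.

Our second result concerns ordinary convergence.

\begin{Theorem}\label{thm:ae}
Let $n\ge0$ and $a_1,\dots,a_n$ be given. There is a number $a^*$ such that, if
\begin{equation}\label{grow2}
\max\big(a^*,2^{k^2}\big)\le a_k\le a_{k+1}\le\exp\big(a_k^{1/3}\big)
\qquad\text{for all $k>n$},
\end{equation}
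then $H(z,q)$ converges for almost every $z\in\T$. More precisely, for almost
every $z\in\T$ and all sufficiently large $N$,
\[
|Q_N|\ge N^{\log N}\qquad\text{and}\qquad
\Big|H(z,q)-\frac{P_N}{Q_N}\Big|\le N^{-\log N}.
\]
\end{Theorem}

\begin{Corollary}\label{cor:ae}
For almost every $z\in\T$, the set of $q\in\T$ at which $H(z,q)$ converges has
Hausdorff dimension at least $1/2$ in every arc.
\end{Corollary}

To deduce this, fix $a_1,\dots,a_n$ and put $s_k=a^*2^{k^2}$ with $a^*$ large.
The numbers $\alpha$ with $s_k\le a_k<2s_k$ for all $k>n$ satisfy \eqref{grow2}.
By \cite[Lemma~3.2]{FLWW} they form a compact set of Hausdorff dimension
\[
\liminf_{k\to\infty}
\frac{\log(s_1\cdots s_k)}{2\log(s_1\cdots s_k)+\log s_{k+1}}=\frac12 .
\]
For rational $\sigma<1/2$ this set carries a Frostman measure $\mu$ of exponent
$\sigma$. By Theorem~\ref{thm:ae} and Fubini's theorem, almost every $z$ gives
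convergence for $\mu$-almost every $\alpha$. There are only countably many
choices of $\sigma$ and $a_1,\dots,a_n$, so the corollary follows.

\begin{Remark}
The numbers $\alpha$ just used have irrationality exponent $2$. In contrast,
the divergence results of \cite{BM,CN} concern Liouville numbers.
\end{Remark}

\section{A bilateral integral and its transformation formula}\label{sec:int}

We write $C$ and $c$ for positive absolute constants, which may change from
line to line. Put
\[
B_0(t)=\begin{pmatrix}1&e(t)\\1&0\end{pmatrix},\qquad
B(t)=\frac{B_0(t)}{ie^{\pi it}}\in\mathrm{SL}_2(\C),\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
We often use that $X^{-1}J=JX^{\mathsf T}$ for $X\in\mathrm{SL}_2(\C)$.
For $N\ge0$ let
\[
T_\omega(t;N)=B(t+(N-1)\omega)\cdots B(t+\omega)B(t),
\]
and let $T_\omega(t;-N)=T_\omega(t-N\omega;N)^{-1}$. Up to sign, these matrices
depend only on $t$ and $\omega$ modulo $1$. If $t$ is real and $zq=e(t)$, then
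\begin{equation}\label{PQ}
\begin{pmatrix}P_N&P_{N-1}\\Q_N&Q_{N-1}\end{pmatrix}
=\zeta\begin{pmatrix}1&1\\1&0\end{pmatrix}T_\alpha(t;N)^{\mathsf T}
\quad\text{with $|\zeta|=1$}.
\end{equation}
In particular $|Q_N|=|T_\alpha(t;N)_{11}|$.

Let $0<\omega<1$ be irrational. We need the quantum dilogarithm of Faddeev in
the normalization
\[
G(s)=\exp\int_{\R+i0}\frac{e^{sy}}{(e^y-1)(e^{\omega y}-1)}\frac{dy}y,
\qquad 0<\Re s<1+\omega .
\]
The following facts are standard (see \cite{FKV,Ru}). The function $G$ extends
meromorphically to $\C$, its poles lie in $[1+\omega,\infty)$, and
\begin{equation}\label{Gfe}
G(s)=(1-e(s))\,G(s+\omega)=(1-e(s/\omega))\,G(s+1).
\end{equation}
As $s\to\infty$ in closed subsectors of the upper, respectively lower,
half-plane,
\begin{equation}\label{Gas}
G(s)\to1,\qquad\text{respectively}\qquad
G(s)=e\Big(-\frac{s^2}{2\omega}+O(|s|)\Big),
\end{equation}
locally uniformly in $\omega>0$.

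Let $L=\frac56+e^{\pi i/4}\R$ and $\gamma(t)=e\big(t(t-1-\omega)/2\omega\big)$.
We define
\begin{equation}\label{fdef}
f(t)=\gamma(t)I(t),\qquad
I(t)=\int_LG(s)\,e\Big(\frac{s(s+t-1-\omega)}\omega\Big)\,ds .
\end{equation}
By \eqref{Gas} the integrand has Gaussian decay. Hence $f$ is entire in $t$ and
jointly continuous in $(t,\omega)$. The line $L$ may be translated, as long as
it meets $\R$ to the left of $1+\omega$.

\begin{Remark}
By \eqref{Gfe}, the integrand at $s+k\omega$ divided by the integrand at $s$ is
the $k$th term of \eqref{bil}, with $q=e(\omega)$, $y=e(s-\omega)$ and
$z=e(t+\omega)$. In this sense $I(t)$ is the bilateral series integrated over
its free parameter.
\end{Remark}

\begin{Lemma}\label{lem:rec}
We have
\begin{subequations}\label{rec}
\begin{align}
f(t+\omega)&=f(t)+e(t)f(t-\omega),\label{reca}\\
f(t+1)&=f(t)+e(t/\omega)f(t-1).\label{recb}
\end{align}
\end{subequations}
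The matrix
\[
W(t)=\begin{pmatrix}f(t)&f(t-1)\\f(t-\omega)&f(t-1-\omega)\end{pmatrix}
\]
has determinant $i\omega\,e\big(-(1+\omega)^2/4\omega\big)\gamma(t)$.
\end{Lemma}

\begin{proof}
Replace $s$ by $s-\omega$ in $I(t+\omega)$ and use \eqref{Gfe}. This gives
\[
e(t)I(t+\omega)=e(\omega)I(t-\omega)-I(t).
\]
Since $\gamma(t+\omega)=-e(t)\gamma(t)$, we obtain \eqref{reca}. Replacing $s$
by $s-1$ in $I(t+1)$ and using $\gamma(t+1)=-e(t/\omega)\gamma(t)$ gives
\eqref{recb}. Thus
\begin{equation}\label{Wfe}
W(t+\omega)=B_0(t)W(t),\qquad W(t+1)=W(t)B_0(t/\omega)^{\mathsf T}.
\end{equation}
So $\det W/\gamma$ has the periods $1$ and $\omega$, and is therefore constant.

To find the constant, put $s_0=(1+\omega-t)/2$ and write
\[
I(t)=e(-s_0^2/\omega)\int_LG(s)\,e\big((s-s_0)^2/\omega\big)\,ds .
\]
Let $s_0$ tend to infinity upwards along a line parallel to $L$. By \eqref{Gas}
and dominated convergence, the integral tends to $e^{\pi i/4}\sqrt{\omega/2}$.
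Hence
\[
f(t)\sim e^{\pi i/4}\sqrt{\omega/2}\;
e\big((t^2-(1+\omega)^2)/4\omega\big).
\]
Insert this for the four entries of $W$, and note that
$t^2+(t-1-\omega)^2-(t-1)^2-(t-\omega)^2=2\omega$. The stated value follows.
\end{proof}

Choose an entire square root of $\det W$ and put
\[
V_\omega(t)=W(t)J/\sqrt{\det W(t)}\in\mathrm{SL}_2(\C).
\]
This matrix is bounded when $t$ is bounded and $\omega$ stays away from $0$.
Both theorems will be derived from the following transformation.

\begin{Proposition}\label{prop:tr}
Let $\omega'$ be the fractional part of $1/\omega$. For $t\in\C$ and
$N,N'\in\Z$,
\begin{equation}\label{tr}
T_\omega(t;N)=\pm V_\omega(t+N\omega+N')\,T_{\omega'}(t/\omega;N')\,
V_\omega(t)^{-1}.
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{Wfe}, $V_\omega(t+\omega)=\pm B(t)V_\omega(t)$ and
$V_\omega(t+1)=\pm V_\omega(t)B(t/\omega)^{-1}$. Iteration gives
$V_\omega(t+N\omega+N')=\pm T_\omega(t;N)V_\omega(t)
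T_{\omega'}(t/\omega;N')^{-1}$.
\end{proof}

We also need the size of $V_\omega$, uniformly as $\omega\to0$. For
$\Im t<(\log2)/\pi$ put
\[
\eta(t)=\operatorname{arcsinh}\big(\tfrac12e^{-\pi it}\big),\qquad
\Phi(t)=\frac{\pi it}2+\int_0^t\eta(u)\,du .
\]
Then $\eta(t+1)=-\eta(t)$, and $\Re\eta(t)$ has the sign of $\cos(\pi\Re t)$.
For real $t$ and $u$, the Taylor series of $\operatorname{arcsinh}$ and the
relation $2\sinh\eta=e^{-\pi it}$ give
\begin{equation}\label{eta}
0.47\le|\eta(t)|\le\frac\pi6,\qquad
|\eta(t)-\eta(u)|\ge c\,\Big|\sin\frac{\pi(t-u)}2\Big|.
\end{equation}
Moreover,
\begin{equation}\label{Phi}
\Re\Phi(t)/t\ge c\qquad\text{for real $t$ with $0<|t|\le\tfrac78$}.
\end{equation}

\begin{Proposition}\label{prop:fac}
There is a $\delta\in(0,\frac1{20})$ such that, on the rectangle
$\cD=\{|\Re t|<\frac34,\ |\Im t|<\delta\}$ and for all irrational
$\omega\in(0,1)$,
\begin{equation}\label{fac}
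V_\omega(t)=U_\omega(t)
\begin{pmatrix}e^{-\Phi(t)/\omega}&0\\0&e^{\Phi(t)/\omega}\end{pmatrix}
\quad\text{with}\quad\|U_\omega(t)^{\pm1}\|\le C .
\end{equation}
\end{Proposition}

\begin{proof}
We may assume $\omega\le\delta$, and since $\det U_\omega=1$ it is enough to
bound $U_\omega$. Put $F(t)=\Phi(t)+\frac{\pi i}2t(t-1)$, so that
$F'(t)=\pi it+\eta(t)$. The integral of $\eta$ over $[-1,0]$ is purely
imaginary. Hence, modulo purely imaginary constants,
\begin{equation}\label{Fsh}
F(t-1)\equiv F(t)-2\Phi(t),\qquad F(t-2)\equiv F(t)-2\pi it .
\end{equation}
By Lemma~\ref{lem:rec}, $|\det W|^{1/2}$ is comparable to
$\sqrt\omega\,|e^{(F-\Phi)/\omega}|$ on $\cD$. It therefore suffices to prove
\begin{equation}\label{fb}
|f(t)|\le C\sqrt\omega\,\big|e^{F(t)/\omega}\big|\qquad
\big(-\tfrac{15}8\le\Re t\le\tfrac78,\ |\Im t|\le\delta\big).
\end{equation}

\emph{Step 1: the size of $G$.} Continue
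$\mathcal L(s)=\operatorname{Li}_2(e(s))/2\pi i$ from the upper half-plane to
the lower one through the interval $(0,1)$. Then
$\mathcal L'(s)=-\log(1-e(s))$. We claim that
\begin{equation}\label{Gsc}
\log|G(s)|=\Re\mathcal L(s)/\omega+O(1+|s|)
\end{equation}
uniformly in $\omega$, whenever $\frac1{10}\le\Re s\le\frac9{10}$ or
$|\Im s|\ge\frac1{20}$.

In the strip, write $1/(e^{\omega y}-1)=1/(\omega y)+O(1)$ in the definition of
$G$. The first term contributes $\mathcal L(s)/\omega$, by residues. The second
contributes $O(1+|s|)$, as one sees by passing above $0$ along a semicircle of
radius $1/(1+|s|)$. If $|\Im s|\ge\frac1{20}$, move $s$ into the strip by
$O((1+|s|)/\omega)$ steps of length $\omega$. By \eqref{Gfe}, each step changes
$\log|G|-\Re\mathcal L/\omega$ by $O(\omega)$. This proves \eqref{Gsc}.

\emph{Step 2: $t$ near $-\frac12$.} Put
$\varphi_t(s)=\mathcal L(s)+2\pi is(s+t-1)$ and
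\[
s(t)=\frac{1-t}2+\frac{\eta(t)}{2\pi i}.
\]
For $t$ near $[-\frac12,0]$ we have $0<\Re s(t)<1$ and
$1-e(s(t))=e^{2\eta(t)}$, so that $\varphi_t'(s(t))=0$. It follows that
$\pi it(t-1)+\varphi_t(s(t))$ has derivative $F'(t)$. At $t=0$ this function is
purely imaginary, because $\Re s(0)=\frac12$ and $e(s(0))<0$. So it has the same
real part as $F(t)$.

We have $s(-\frac12)=\frac56$. For $t$ near $-\frac12$, move $L$ to the line
$s=s(t)+e^{\pi i/4}r$, $r\in\R$. On it,
\[
\frac{d^2}{dr^2}\Re\varphi_t=-2\pi\Big(1+\Re\frac1{1-e(s)}\Big).
\]
Below the real axis, the points of $L$ have $e(s)=e^{u-i(\pi/3+u)}$ with $u>0$.
This has real part at most $\frac12$ for $u\le\frac32$, and modulus greater than
$4$ for $u\ge\frac32$. Above the axis $|e(s)|<1$. So on every parallel line
close to $L$, each point satisfies $\Re e(s)\le1$ or $|e(s)|\ge3$. In both cases
the second derivative is at most $-\pi$. With \eqref{Gsc} we obtain
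\[
|f(t)|\le C\big|e^{F(t)/\omega}\big|\int_\R e^{-\pi r^2/2\omega+C|r|}\,dr .
\]
This proves \eqref{fb} for $|t+\frac12|\le4\delta$, if $\delta$ is small.

\emph{Step 3: $-\frac32\le\Re t\le\frac12$.} The eigenvalues of $B_0(t)$ are
$e^{\pi it+\eta}=e^{F'}$ and $-e^{\pi it-\eta}$. They are distinct, so there is
a holomorphic invertible matrix $E(t)$ of eigenvectors. Put
\[
b(t)=\big\|E(t)^{-1}(f(t),f(t-\omega))^{\mathsf T}\big\|\,
\big|e^{-F(t)/\omega}\big| .
\]
We have $E(t+\omega)^{-1}E(t)=1+O(\omega)$ and
$(F(t+\omega)-F(t))/\omega=F'(t)+O(\omega)$. If $|\Re t|\le\frac12$, then
$e^{F'}$ is the eigenvalue of larger modulus, and \eqref{reca} gives
$b(t+\omega)\le(1+C\omega)b(t)$. If $-\frac32\le\Re t\le-\frac12$, it is the
eigenvalue of smaller modulus, and $b(t)\le(1+C\omega)b(t+\omega)$. Starting
from Step~2, we reach every $t$ in the range in $O(1/\omega)$ such steps. Hence
$b(t)\le C\sqrt\omega$.

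\emph{Step 4: the two ends.} By \eqref{Phi} we may assume that $\Re\Phi\ge0$
for $\frac18\le\Re t\le\frac78$, $|\Im t|\le\delta$. We use \eqref{recb} in the
form
\[
f(t)=f(t-1)+e((t-1)/\omega)f(t-2).
\]
For $\frac12\le\Re t\le\frac78$, Step~3 and \eqref{Fsh} bound both terms on the
right as required. For $\frac18\le\Re t\le\frac12$, the same relation gives
\eqref{fb} at $t-2$.
\end{proof}

\section{Derivations of the main results}\label{sec:der}

We begin by iterating \eqref{tr}. Write $V_k,U_k$ for
$V_{\alpha_k},U_{\alpha_k}$. For real $\tau$, define
$\tau_k\in(-\frac12,\frac12]$ by
\[
\tau_0\equiv\tau,\qquad\tau_{k+1}\equiv\tau_k/\alpha_k\pmod1,
\]
and put $\kappa_k=\Phi(\tau_k)/\alpha_k$ and
\[
\Pi_k(w)=V_0\Big(\tau_0+\frac{\beta_k}{\beta_0}w\Big)\cdots
V_{k-1}\Big(\tau_{k-1}+\frac{\beta_k}{\beta_{k-1}}w\Big).
\]
Given $N\ge2$, a tilde marks the same objects formed with
$\tilde\tau=\tau+N\alpha$. By induction there are integers
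$N_0=N,N_1,N_2,\dots$ with
\begin{equation}\label{Nk}
\tilde\tau_k=\tau_k+N_k\alpha_k+N_{k+1}.
\end{equation}
Applying \eqref{tr} $k$ times, we get
\begin{equation}\label{it}
T_\alpha(\tau+\beta_kw;N)=\pm\tilde\Pi_k(w)\,T_{\alpha_k}(\tau_k+w;N_k)\,
\Pi_k(w)^{-1}.
\end{equation}

From \eqref{Nk} we have $|N_k\alpha_k+N_{k+1}|<1$, and therefore
$(-1)^kN_k\ge0$. In both theorems $\alpha_k\to0$, so there is a largest index
$m$ with $|N_m|\ge2$. It satisfies
\begin{equation}\label{Nb}
N\le\prod_{k=0}^m\frac2{\alpha_k}.
\end{equation}
In particular $m\to\infty$ as $N\to\infty$, uniformly in $\tau$.

\subsection*{General convergence}
The next lemma is proved by Van Vleck's positivity argument~\cite{VV}.

\begin{Lemma}\label{lem:vv}
Let $|N|\ge2$, and let $t$ and $t+N\omega$ lie in $[-\frac12,\frac12]$. Then
every entry of $T_\omega(t;N)$ has modulus at least $\omega$.
\end{Lemma}

\begin{proof}
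By inversion we may assume $N\ge2$. Put $c_j=e^{-\pi i(t+(j+1/2)\omega)}$. Then
$\Re c_j\ge\sin(\pi\omega/2)\ge\omega$ for $0\le j<N$. The substitution
$Y_j=c_0\cdots c_{j-1}x_j$ turns $x_{j+1}=x_j+e(t+j\omega)x_{j-1}$ into
$Y_{j+1}=c_jY_j+Y_{j-1}$. So the entries of a column have moduli $|Y_N|$ and
$|Y_{N-1}|$, for a solution with $Y_{l-1}=0$ and $|Y_l|=1$, where $l=0$ or
$l=1$. For $l\le j<N$,
\[
\Re\big(Y_{j+1}\overline{Y_j}\big)=\sum_{i=l}^j\Re c_i\,|Y_i|^2
\ge\omega\max\big(1,|Y_j|^2\big).
\]
Hence $|Y_{j+1}|\ge\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
We first find a real $\tau$, with $e(\tau)/z$ an integer power of $q$, such that
\begin{equation}\label{drift}
\liminf_{k\to\infty}(-1)^{k+1}\tau_k>0 .
\end{equation}
In case (i) take $e(\tau)=z$. Define $\rho_{-1}=0$ and
$\rho_k=\tau_k-\rho_{k-1}\alpha_k$. These numbers are bounded, and
$\rho_{k+1}\equiv a_{k+1}\rho_k+\rho_{k-1}$ modulo $1$. So
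$\rho_k\equiv r_k\tau$, whence $\sin2\pi\tau_k=\Im z^{r_k}+o(1)$. This gives
\eqref{drift}.

In case (ii) let $r_k$ be odd for $k\ge n-1$, so that $a_k$ is even for $k>n$.
Take
\[
\tau=\tfrac12\big((r_{n-1}+r_n)\alpha-p_{n-1}-p_n\big)
=\tfrac12(-1)^{n+1}\beta_n(1-\alpha_n).
\]
The integer $r_{n-1}+r_n$ is even and coprime to $p_{n-1}+p_n$, so $-e(\tau)$ is
a power of $q$. By induction $\tau_k=\frac12(-1)^{k+1}(1-\alpha_k)$ for
$k\ge n$, and \eqref{drift} holds.

Let $N$ be large. Put $j=m$ if $N_{m+1}=0$, and $j=m+1$ otherwise. Let
$g=T_{\alpha_j}(\tau_j;N_j)$. By \eqref{it},
\[
T_\alpha(\tau;N)=\pm\tilde\Pi_{j-1}(0)\,V_{j-1}(\tilde\tau_{j-1})\,g\,
V_{j-1}(\tau_{j-1})^{-1}\,\Pi_{j-1}(0)^{-1}.
\]
By \eqref{fac} and \eqref{grow1}, the two outer factors and their inverses have
norm $e^{o(a_j)}$. By \eqref{Phi} and \eqref{drift},
$(-1)^j\Re\kappa_{j-1}\ge c'a_j$ for some $c'>0$ independent of $N$. Thus the
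diagonal factor of $V_{j-1}(\tau_{j-1})^{-1}$ multiplies one column of $g$ by a
number of modulus at least $e^{c'a_j}$. This is the first column for even $j$
and the second for odd $j$.

Both entries of that column have modulus at least $\alpha_j$. For $j=m$ this is
Lemma~\ref{lem:vv}. For $j=m+1$ we have $N_j=(-1)^j$, and for real $t$ the first
column of $B(t)$ and the second column of $B(t)^{-1}$ have entries of modulus
$1$. Finally, one diagonal entry in \eqref{fac} for
$V_{j-1}(\tilde\tau_{j-1})$ has modulus at least $1$. Therefore
\[
\|T_\alpha(\tau;N)\|\ge\alpha_j\,e^{c'a_j-o(a_j)}=e^{c'a_j-o(a_j)}.
\]
By \eqref{Nb} and \eqref{grow1}, $\log N=o(a_j)$. Hence
$\sum_N\|T_\alpha(\tau;N)\|^{-2}<\infty$. This property is unchanged when
$\tau$ is shifted by a multiple of $\alpha$. So
$\sum_N\|\mathcal M_N\|^{-2}<\infty$, where $\mathcal M_N$ is the matrix on the
left of \eqref{PQ}.

Let $u_1,u_2$ be orthonormal right singular vectors of $\mathcal M_N$, with
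$u_1$ the most expanded, and let $\xi_N\in\mathbb P^1(\C)$ be the direction of
$\mathcal M_Nu_1$. Since $|\det\mathcal M_N|=1$, for any unit vector $u$ the
direction of $\mathcal M_Nu$ is within chordal distance
$1/(\|\mathcal M_N\|\,\|\mathcal M_Nu\|)$ of $\xi_N$. The matrices
$\mathcal M_N^{-1}\mathcal M_{N+1}$ and their inverses are bounded. So
$\xi_{N+1}$ is within $C\|\mathcal M_N\|^{-2}$ of $\xi_N$, and $\xi_N$
converges. The directions of $\mathcal M_N(u_1\pm u_2)$ have the same limit.
Since $u_1+u_2$ and $u_1-u_2$ are orthogonal, this is general convergence.
\end{proof}

\subsection*{Ordinary convergence}
We must now show that a single entry of $T_\alpha(t;N)$ is large, for all $N$
at once. This requires control of cancellation. We start with two lemmas on
small values of holomorphic functions, the first of which is classical.

\begin{Lemma}\label{lem:small}
Let $\Omega$ be an open disc or rectangle and $\Omega'\subset\Omega$ compact.
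Let $h$ be holomorphic on $\Omega$ with $|h|\le1$ and
$\max_{\Omega'}|h|\ge e^{-d}$, where $d\ge1$. Then, with $C$ depending only on
$\Omega$ and $\Omega'$:
\begin{enumerate}
\item[(a)] the mean of $\log|h|$ over any disc of radius $\rho\le\frac12$ in
$\Omega'$ is at least $-Cd\log(1/\rho)$;
\item[(b)] for $0<\epsilon\le\frac12$ we have $|h|\ge\epsilon^{Cd}$ on
$\Omega'\cap\R$, outside a set of measure $\epsilon$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Map $\Omega$ conformally onto the unit disc. By Jensen's formula, $h$ has at
most $Cd$ zeros $s_j$ in a fixed compact neighbourhood of $\Omega'$. Divide by
their Blaschke factors and apply Harnack's inequality. This gives
$|h(s)|\ge e^{-Cd}\prod_j|s-s_j|$ on $\Omega'$. Now (a) follows by integration.
Part (b) follows from Cartan's lemma \cite[Ch.~I]{Le}, by which a monic
polynomial of degree $l$ has modulus at least $(\epsilon/4e)^l$ outside discs of
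total diameter $\epsilon$.
\end{proof}

Call a holomorphic function $X$ on a disc \emph{$M$-regular} if $|X|\le e^M$ and
the mean of $\log|X|$ over every unit disc contained in it is at least $-M$.
The product of an $M$-regular and an $M'$-regular function is
$(M+M')$-regular.

\begin{Lemma}\label{lem:exp}
Let $M\ge K\ge2$ and $R=4K^3M$. Let
\[
h(w)=\sum_jc_jX_j(w)e^{\nu_jw}
\]
have at most $K$ terms. Suppose that each $X_j$ is $M$-regular on $|w|<2R$,
that $|\nu_j|\le K$, and that $|\nu_i-\nu_j|\ge1/K$ for $i\ne j$. Then for
$0<\epsilon\le\frac12$,
\[
|h(w)|\ge\epsilon^{CKR}\max_j|c_j|
\]
on $[-R,R]$, outside a set of measure $\epsilon R$.
\end{Lemma}

\begin{proof}
Normalize $\max|c_j|=1$, omit the terms with $c_j=0$, and put
$g_j(w)=\log|c_je^{\nu_jw}|$. For $i\ne j$ the set $|g_i-g_j|\le5M$ is a strip
of width at most $10KM$. Inside the disc $|w|\le R-1$ these strips have total
area at most $10K^3MR=\frac52R^2<\pi(R-1)^2$. So at some point of this disc,
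one $g_i$ exceeds all the others by $5M$. On the unit disc about that point it
exceeds them by $3M$. This unit disc contains a $w$ with $|X_i(w)|\ge e^{-M}$,
and there
\[
|h(w)|\ge e^{g_i(w)}\big(e^{-M}-Ke^{-2M}\big)\ge e^{-2KR}.
\]
On the other hand $|h|\le e^{3KR}$ for $|w|<2R$. Apply
Lemma~\ref{lem:small}(b) to $e^{-3KR}h(Rw)$.
\end{proof}

We record two facts about the matrices $T_\omega$. First, for $N\ne0$, every
entry has the form
\begin{equation}\label{entry}
\sum_{|l|\le|N|}c_le^{\pi ilt}\quad\text{with some $|c_l|=1$},
\end{equation}
except for the zero diagonal entry when $|N|=1$. Indeed, the nonzero entries of
a product of matrices $B_0(t+j\omega)$ are polynomials in $e(t)$ with constant
term $1$, multiplied in the second column by $e(t)$. Second, for row vectors
$x$ and $y$,
\begin{equation}\label{three}
x\,B(t)J\,y^{\mathsf T}
=i\big(e^{\pi it}x_1y_1-e^{-\pi it}x_1y_2-e^{-\pi it}x_2y_2\big).
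\end{equation}

From now on assume \eqref{grow2}. Let $v_0$ be $(1,0)$ or $(0,1)$, and define
entire row vectors $v_k$ by $v_k(\tau_k+w)=v_0\Pi_k(w)$. Thus
\[
v_{k+1}(\tau_{k+1}+w)=(v_kV_k)(\tau_k+\alpha_kw).
\]
On $\cD$ put $(A_{k,1},A_{k,2})=v_kU_k$, and let
\[
\Lambda_k=\sup_{\cD}\|v_k\|,\qquad\ell_k=\log(1/\alpha_k),\qquad
\cK=\big\{|\Re t|\le\tfrac23,\ |\Im t|\le\tfrac\delta2\big\}.
\]
For two such families $v_k,\tilde v_k$ and for $s,\tilde s\in\cD$,
formula \eqref{fac} gives
\begin{multline}\label{two}
\tilde v_k(\tilde s)V_k(\tilde s)V_k(s)^{-1}Jv_k(s)^{\mathsf T}\\
=\tilde A_{k,1}(\tilde s)A_{k,2}(s)e^{-\Delta}
-\tilde A_{k,2}(\tilde s)A_{k,1}(s)e^{\Delta},
\end{multline}
where $\Delta=(\Phi(\tilde s)-\Phi(s))/\alpha_k$.

The next lemma is the main step. It shows that neither component of $v_kU_k$
is negligible, whatever the value of $\tau$.

\begin{Lemma}\label{lem:amp}
There is a $d_n\ge1$, depending only on $a_1,\dots,a_n$, with the following
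property. Put $d_{k+1}=d_k\ell_k^3$ for $k\ge n$. If $a^*$ is large enough, then
for all real $\tau$ and all $k\ge n$,
\begin{gather}
\max_{\cK}|A_{k,i}|\ge e^{-d_k}\Lambda_k\qquad(i=1,2),\label{amp}\\
\Lambda_k\ge e^{-2d_k},\qquad
\Lambda_{k+1}\ge\exp\big(|\Re\kappa_k|-2d_{k+1}\big).\label{Lam}
\end{gather}
\end{Lemma}

Before the proof we note two things. By \eqref{grow2}, for $k>n$ we have
$k\le(\log_2a_k)^{1/2}$ and
\begin{equation}\label{dk}
d_k\le d_n(2\log a_k)^{3k}=a_k^{o(1)}\qquad(a_k\to\infty).
\end{equation}
In particular $d_k\le a_k^{1/2}$ for all $k>n$, if $a^*$ is large.

Also, suppose that \eqref{amp} holds for some $k$. Then
Lemma~\ref{lem:small}(a) shows, for $0<\rho\le\delta^2/4$, that
\begin{equation}\label{reg}
A_{k,i}(\tau_k+\rho w)/\Lambda_k\ \text{ is $Cd_k\log(1/\rho)$-regular on }
|w|<\rho^{-1/2}.
\end{equation}
Take $\rho=\alpha_k$ and expand $\Phi$ to first order. For
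$|w|<\alpha_k^{-1/2}$ we obtain
\begin{equation}\label{loc}
v_{k+1}(\tau_{k+1}+w)=\Lambda_k\big(X_1(w)e^{-\kappa_k-\nu w},\
X_2(w)e^{\kappa_k+\nu w}\big),
\end{equation}
where $\nu=\eta(\tau_k)+\pi i/2$ and $X_1,X_2$ are $Cd_k\ell_k$-regular.

\begin{proof}[Proof of Lemma~\ref{lem:amp}]
Consider the entire function
\[
h_k(s)=v_k(s+\alpha_k)B(s)Jv_k(s)^{\mathsf T},
\]
and put $\mu_{k,i}=\max_{\cK}|A_{k,i}|$, so that $\mu_{k,i}\le C\Lambda_k$.
We have $B(s)=\pm V_k(s+\alpha_k)V_k(s)^{-1}$. So \eqref{two} applies with
$\tilde v_k=v_k$ and bounded $\Delta$, and gives
\begin{equation}\label{wr}
|h_k(s)|\le C\mu_{k,1}\mu_{k,2}\qquad\big(-\tfrac12\le s\le\tfrac12\big).
\end{equation}

Let first $k=n$. The numbers $\alpha_0,\dots,\alpha_{n-1}$ are bounded below in
terms of $a_1,\dots,a_n$, so $\Lambda_n$ is bounded above in these terms. Define
integers by $L_{n+1}=0$, $L_n=1$ and $L_j=L_{j+2}-a_{j+1}L_{j+1}$. Then
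$L_j\alpha_j+L_{j+1}=\beta_{n+1}/\beta_j$ and $|L_0|=r_n$. Applying \eqref{tr}
$n$ times with these integers gives
\[
h_n(\tau_n+w)=\pm v_0\,T_\alpha(\tau+\beta_nw;L_0)\,Jv_0^{\mathsf T}.
\]
Up to sign this is an off-diagonal entry, so it has the form \eqref{entry} with
$|N|=r_n$. Its maximum on a real interval of length $\beta_n\ge1/(2r_n)$ is
therefore bounded below in terms of $r_n$. By \eqref{wr}, the numbers
$\mu_{n,1}$, $\mu_{n,2}$ and $\Lambda_n$ lie between two positive constants
depending only on $a_1,\dots,a_n$. So \eqref{amp} and
$\Lambda_n\ge e^{-d_n}$ hold for a suitable $d_n$.

Now assume \eqref{amp} and $\Lambda_k\ge e^{-2d_k}$ for some $k\ge n$. Put
$\Theta=\Lambda_ke^{|\Re\kappa_k|}$, and insert \eqref{loc} into \eqref{three}.
This writes $h_{k+1}(\tau_{k+1}+w)$ as a sum of three terms as in
Lemma~\ref{lem:exp}, with exponents
\[
-2\eta(\tau_k),\qquad-\pi i,\qquad2\eta(\tau_k),
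\]
and largest coefficient of modulus $\Theta^2$. By \eqref{eta} we may take $K=4$
and $M=Cd_k\ell_k$. The disc in \eqref{loc} is large enough, because
$2R+1\le d_{k+1}\le\alpha_k^{-1/2}$ when $a^*$ is large.

Choose $\epsilon=1/(2R)$. The exceptional set then has measure at most
$\frac12$, so there is an $s\in[-\frac12,\frac12]$ with
$|h_{k+1}(s)|\ge\Theta^2e^{-CR\log R}$. By \eqref{loc} we also have
$\Lambda_{k+1}\le\Theta e^{CM}$. Together with \eqref{wr}, this gives
\[
\Theta e^{-CR\log R}\le\mu_{k+1,i}\le C\Lambda_{k+1}\le\Theta e^{CM}
\qquad(i=1,2).
\]
Here $R\log R\le Cd_k\ell_k^2$. If $a^*$ is large, we conclude that \eqref{amp}
holds for $k+1$ and that $\Lambda_{k+1}\ge\Theta e^{-d_{k+1}}$. Since
$2d_k\le d_{k+1}$, the bounds \eqref{Lam} follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
Let $\mathcal E(k_1)$ be the set of $\tau\in(-\frac12,\frac12]$ such that
$\tau_k$ has distance at least $k^{-2}$ from $\frac12\Z$ for all $k\ge k_1$.
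The map $\tau_k\mapsto\tau_{k+1}$ increases the supremum of a density by at most
the factor $1+\alpha_k$, and $\prod(1+\alpha_k)<\infty$. By the Borel--Cantelli
lemma, almost every $\tau$ lies in some $\mathcal E(k_1)$.

Fix $k_1$, let $\tau\in\mathcal E(k_1)$, and let $N$ be large. Put $a=a_m$ and
$\Gamma=|\Re\kappa_{m-1}|$. By \eqref{grow2}, \eqref{Phi}, \eqref{Nb} and
\eqref{dk}, we have, uniformly in $\tau$ as $N\to\infty$,
\begin{equation}\label{sizes}
m,\,d_m\le a^{o(1)},\qquad \ell_m,\,\log N\le a^{1/3+o(1)},\qquad
\Gamma\ge a^{1-o(1)}.
\end{equation}

Let $h(t)=T_\alpha(t;N)_{11}$. Form $v_k$ from $\tau$ and $v_0=(0,1)$, and
$\tilde v_k$ from $\tilde\tau$ and $\tilde v_0=(1,0)$. Then \eqref{it} becomes
\begin{equation}\label{hk}
h(\tau+\beta_kw)=\pm\tilde v_k(\tilde\tau_k+w)\,T_{\alpha_k}(\tau_k+w;N_k)\,J\,
v_k(\tau_k+w)^{\mathsf T}.
\end{equation}

We claim that there is an interval $I_\tau$ centred at $\tau$, of length at most
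$1$, such that
\begin{equation}\label{claim}
|h|\ge e^{\Gamma/2}\ \text{ on $I_\tau$, outside a set of measure }
N^{-2}|I_\tau| .
\end{equation}
In each of the three cases below we apply Lemma~\ref{lem:exp} with
$\epsilon=N^{-2}$ and $KR\le a^{1/3+o(1)}$, and $I_\tau$ is the image of
$[-R,R]$. By \eqref{sizes}, the factor $\epsilon^{CKR}$ is then at least
$e^{-\Gamma/10}$. By \eqref{Lam} and \eqref{sizes},
\[
\Lambda_m\tilde\Lambda_m\ge e^{9\Gamma/10},\qquad
\Lambda_{m-1}\tilde\Lambda_{m-1}\ge e^{-\Gamma/10}.
\]

\emph{Case 1: $|N_{m+1}|=1$.} Use \eqref{hk} with $k=m+1$, and write
$\eta=\eta(\tau_m)$, $\tilde\eta=\eta(\tilde\tau_m)$. If $N_{m+1}=1$, then
\eqref{three} and \eqref{loc} express $h$ as a sum of three terms with exponents
\[
-(\eta+\tilde\eta),\qquad\eta-\tilde\eta-\pi i,\qquad\eta+\tilde\eta .
\]
The first and third coefficients have moduli
$\Lambda_m\tilde\Lambda_me^{\mp\Re(\kappa_m+\tilde\kappa_m)}$, so one of them is
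at least $\Lambda_m\tilde\Lambda_m$. If $N_{m+1}=-1$, the same holds with the
two vectors exchanged, because $xB^{-1}Jy^{\mathsf T}=-yBJx^{\mathsf T}$.

The middle exponent has distance at least $2$ from the other two. Since
$|\tilde\tau_m-\tau_m|\le1-m^{-2}$, \eqref{eta} gives
\[
|\eta+\tilde\eta|=|\eta(\tilde\tau_m)-\eta(\tau_m+1)|\ge cm^{-2}.
\]
So we may take $K=Cm^2$ and $M=K+Cd_m\ell_m$. Then $R\le a_{m+1}^{o(1)}$, so the
disc in \eqref{loc} is large enough, and \eqref{claim} follows.

\emph{Case 2: $N_{m+1}=0$ and $|N_m|>a^{1/100}$.} Put $\rho=1/|N_m|$ and
$b=N_m\alpha_m=\tilde\tau_m-\tau_m$, so that $|b|<1$. By \eqref{hk} and
\eqref{tr}, $\pm h(\tau+\beta_m\rho w)$ is the expression \eqref{two} with
$k=m$, $s=\tau_m+\rho w$ and $\tilde s=s+b$. As a function of $w$, the second
derivative of $\Delta$ is $O(|b|\rho^2/\alpha_m)=O(\rho)$. So for
$|w|<\rho^{-1/2}$,
\[
\Delta=\Delta(0)+\nu w+O(1),\qquad
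\nu=\frac{\eta(\tau_m+b)-\eta(\tau_m)}{|b|},
\]
and $c\le|\nu|\le C$ by \eqref{eta}.

By \eqref{reg}, we have a sum of two terms with exponents $\pm\nu$, and its
largest coefficient has modulus at least $\Lambda_m\tilde\Lambda_m$. We may take
$K=C$ and $M=Cd_m\log|N_m|$. Then $R\le|N_m|^{o(1)}$, so the disc is large
enough. Also $\log|N_m|\le\ell_m$, so $KR\le a^{1/3+o(1)}$. Again \eqref{claim}
follows.

\emph{Case 3: $N_{m+1}=0$ and $2\le|N_m|\le a^{1/100}$.} Use \eqref{hk} with
$k=m$, and \eqref{loc} with $k=m-1$. One component of $v_m$ carries a factor of
modulus $e^{\Gamma}$, and the other a factor of modulus $e^{-\Gamma}$. Let
$h=h_++h_-$ be the corresponding decomposition, and put
\[
\Theta=\Lambda_{m-1}\tilde\Lambda_{m-1}
\exp\big(\Gamma+|\Re\tilde\kappa_{m-1}|\big)\ge e^{9\Gamma/10}.
\]

Expand the entries of $T_{\alpha_m}$ as in \eqref{entry}. Up to a common shift,
the exponents of $h_+$ are
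\[
\pm\big(\eta(\tilde\tau_{m-1})+\pi i/2\big)+\pi il,\qquad|l|\le|N_m| .
\]
By \eqref{eta} their mutual distances are at least $0.9$. Since $|N_m|\ge2$,
every entry of $T_{\alpha_m}$ has a coefficient of modulus $1$. So the largest
coefficient of $h_+$ has modulus at least $\Theta$. We may take
$M=K=Ca^{1/100}$. Then $R\le Ca^{1/25}$, and the disc in \eqref{loc} is large
enough. Hence $|h_+|\ge\Theta e^{-\Gamma/10}$ outside the exceptional set.

On $[-R,R]$ we have $\|T_{\alpha_m}\|\le2^{|N_m|}$, and so
$|h_-|\le\Theta e^{-2\Gamma+CR}\le\Theta e^{-\Gamma}$. This proves
\eqref{claim} in the last case.

By \eqref{sizes}, $e^{\Gamma/2}\ge N^{\log N}$ for large $N$. Any compact subset
of
\[
\big\{t\in\mathcal E(k_1):|h(t)|<N^{\log N}\big\}
\]
is covered by finitely many of the intervals $I_\tau$, and we may choose them so
that no point lies in more than two. Their total length is then bounded, so by
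\eqref{claim} the displayed set has measure at most $CN^{-2}$. By the
Borel--Cantelli lemma and \eqref{PQ}, almost every $z\in\T$ satisfies
$|Q_N|\ge N^{\log N}$ for all large $N$. The remaining assertions follow by
summing
\[
\Big|\frac{P_N}{Q_N}-\frac{P_{N-1}}{Q_{N-1}}\Big|=\frac1{|Q_NQ_{N-1}|}.
\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have shown that $H(z,q)$ has points of convergence with $|z|=|q|=1$ and $q$
not a root of unity. The mechanism is visible in \eqref{it} and \eqref{fac}.
A large partial quotient $a_k$ contributes an expansion by
$\exp(|\Re\Phi(\tau_{k-1})|/\alpha_{k-1})$, and the later factors do not undo
it. For $z=1$ all $\tau_k$ vanish and there is no such expansion, which is why
that value is excluded.

Two questions remain. First, ordinary convergence has been proved only for
almost every $z$. We do not know whether Corollary~\ref{cor:gen} holds in the
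ordinary sense for each individual $z\ne1$, for instance for $z=-1$.

Second, the sets of $q$ in both theorems have measure zero. For almost every
$\alpha$, the sum $a_1+\dots+a_k$ grows faster than $\log r_k$. This suggests
that $H(z,q)$ may converge for almost every $(z,q)\in\T^2$. Our argument does
not prove this, because Lemma~\ref{lem:amp} loses a factor $\ell_k^3$ at each
step.

The paper \cite{Sch} also contains bilateral series of G\"ollnitz--Gordon and
Andrews--Gordon type. They can be integrated over their free parameter in the
same way, and it would be interesting to see what this gives for the associated
recurrences.

\end{document}
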